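\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def \proof {\noindent {\bf Proof.}\ \ }
\def \endproof
{{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}}

\begin{document}
\title{Aggregation for heavy-tailed classes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Mendelson's theorem on attaining the optimistic rate in an arbitrary class, under an $L_q$--$L_2$ norm equivalence for some $q>2$ and for a square-integrable target. The procedure has one step and no parameters: among the segments whose ends lie in the class, take the one with the least average empirical risk and return its midpoint. The analysis consists of an identity in three real numbers, a truncation and a symmetrization. Our statement includes a term that symmetrization requires and that the original formulation omits. A two-point example shows that the uncorrected statement fails for every procedure.
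\end{abstract}

\section{Introduction}
This note concerns prediction with respect to the squared loss. One is given a class $F \subset L_2(\mu)$ of functions on a probability space $(\Omega,\mu)$, and independent copies $(X_i,Y_i)_{i=1}^N$ of a pair $(X,Y)$ in which $X$ has law $\mu$ and $Y \in L_2$. The aim is to predict $Y$ almost as well as
$$
f^*={\rm argmin}_{f \in F}\, \E(f(X)-Y)^2
$$
does. Following \cite{Men-agg}, we assume that minimizers exist and leave measurability aside.

\begin{Definition}
An aggregation procedure assigns to each sample a function $\tilde f \in L_2(\mu)$, which may lie outside $F$. Its excess risk is
$$
{\cal E}(\tilde f)=\E\left((\tilde f(X)-Y)^2 \,|\, (X_i,Y_i)_{i=1}^N\right)-\E(f^*(X)-Y)^2 .
$$
\end{Definition}

The freedom to leave $F$ matters. Even when $F$ has two elements, a rule that must pick one of them has a worst-case excess risk of order $1/\sqrt N$. Mendelson \cite{Men-agg} introduced the \emph{optimistic rate}, modelled on the error of empirical risk minimization (ERM) in a convex class, and constructed an aggregation procedure to attain it in non-convex, heavy-tailed classes.

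\subsection{The optimistic rate}
Let $D$ be the unit ball of $L_2(\mu)$, write ${\rm star}(V)=\{\lambda v : v \in V,\ 0 \leq \lambda \leq 1\}$, and put
$$
U=\left\{\frac{f+g}{2} : f,g \in F\right\}, \qquad H={\rm star}(U-U).
$$
The only assumption on the class is that, for some $q>2$ and $L \geq 1$,
\begin{equation} \label{eq:equiv}
\|w\|_{L_q} \leq L\|w\|_{L_2} \quad \mbox{for all } w \in H-H .
\end{equation}
Below, $(\eps_i)$ are independent random signs, independent of the sample, and $(G_w)$ is the canonical gaussian process on $L_2(\mu)$. The following parameters are those of \cite{Men-agg}.

\begin{Definition} \label{def:radii}
For $\zeta>0$, $0<\delta<1$ and $u_0 \in U$, let $r_{Q,1}(\zeta)$, $r_{Q,2}(\zeta)$ and $r_M(\zeta,\delta,u_0)$ be the infima of the numbers $r>0$ that satisfy, respectively,
$$
\E \sup_{w \in (H-H) \cap rD} G_w \leq \zeta r\sqrt N, \qquad
\E \sup_{w \in (H-H) \cap rD} \Big|\frac1N\sum_{i=1}^N \eps_i w(X_i)\Big| \leq \zeta r,
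$$
and
$$
\Pr\Big( \sup_{w \in {\rm star}(U-u_0) \cap rD} \Big|\frac1N\sum_{i=1}^N \eps_i (u_0(X_i)-Y_i)w(X_i)\Big| \leq \zeta r^2 \Big) \geq 1-\delta .
$$
Given constants $c_1,c_2,c_3>0$, the optimistic rate is
$$
r_{\rm opt}=2\sup_{u_0 \in U} \max\left\{r_M^2(c_1,\delta/4,u_0),\ r_{Q,1}^2(c_2),\ r_{Q,2}^2(c_3)\right\}.
$$
\end{Definition}

The main theorem of \cite{Men-agg}, Theorem 1.10 there,\footnote{All references to \cite{Men-agg} are to the arXiv text of February 2015. We have not compared it with the journal version.} asserts that under \eqref{eq:equiv}, and with constants $c_0,\dots,c_3$ determined by $q$ and $L$, some procedure satisfies
\begin{equation} \label{eq:printed}
\Pr\left({\cal E}(\tilde f) \leq r_{\rm opt}\right) \geq 1-\delta-2\exp(-c_0N) \quad \mbox{for all } Y \in L_2 .
\end{equation}

Taken literally, this assertion is false (Theorem \ref{thm:example} below). The cause is Lemma 1.7 of \cite{Men-agg}, quoted there from \cite{Men-LWCG}, which passes from the symmetrized multiplier process to the centred one. That passage needs each \emph{individual} empirical mean to be near its expectation with constant probability, and $r_M$ does not guarantee this. We therefore make the requirement explicit, in a weak one-sided form. Set
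$$
\xi=f^*(X)-Y, \qquad \xi_i=f^*(X_i)-Y_i, \qquad W={\rm star}(U-f^*), \qquad W_r=W \cap rD .
$$

\begin{Definition} \label{def:r0}
Let $r_0$ be the infimum of the numbers $r>0$ such that, for each fixed $w \in W_r$,
$$
\Pr\Big( \E\, \xi w(X)-\frac1N\sum_{i=1}^N \xi_i w(X_i) \leq \frac{r^2}{24} \Big) \geq \frac12 .
$$
\end{Definition}

This is the usual hypothesis of the Gin\'e--Zinn symmetrization lemma for probabilities \cite{GZ}. To our recollection, the multiplier parameter of \cite{Men-LWCG} includes a variance term that serves the same purpose. The parameter $r_0$ involves neither $\delta$ nor the supremum of a random process, and it is zero when $\xi$ is symmetric conditionally on $X$.

\subsection{The main result}
\begin{Theorem} \label{thm:main}
Assume \eqref{eq:equiv}, let $T=(24L^q)^{1/(q-2)}$, and set
$$
c_0=\frac{1}{288T^4}, \qquad c_1=\frac1{48}, \qquad c_3=\frac1{96T}.
$$
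Let $\tilde f$ be given by Definition \ref{def:procedure}, which uses only $F$ and the sample. For all $Y \in L_2$ and $0<\delta<1$, with probability at least $1-\delta-\exp(-c_0N)$,
$$
{\cal E}(\tilde f) \leq \frac13 \max\left\{r_M^2(c_1,\delta/4,f^*),\ r_{Q,2}^2(c_3),\ r_0^2\right\}
\leq \max\left\{\frac{r_{\rm opt}}{6},\frac{r_0^2}{3}\right\}.
$$
\end{Theorem}

Thus \eqref{eq:printed} holds whenever $r_0^2 \leq 3r_{\rm opt}$. Our argument also gives \eqref{eq:printed} as it stands, with no $r_0$, whenever the use of Lemma 1.7 in \cite{Men-agg} is valid (Remark \ref{rem:printed}), so it covers everything the original proof covers. In other respects the theorem is stronger than \eqref{eq:printed}. The gaussian parameter and the supremum over $u_0$ are not needed, and the procedure does not have to know $q$, $L$, $\delta$ or $r_{\rm opt}$.

\vskip0.3cm
Let us compare the proof with earlier ones. The procedure of \cite{Men-agg}, which develops that of Lecu\'e and Mendelson \cite{LM}, splits the sample. One half selects a set of almost minimizers, using median-of-means estimates of distances and a threshold that depends on $r_{\rm opt}$. The other half is used for ERM over their midpoints. The analysis needs a uniform theorem on medians of means, and an almost isometric lower bound that is proved with nets, Sudakov's minoration, Talagrand's inequality and order statistics. The later tournament procedure of \cite{Men-unres} has a better dependence on the confidence level, but it too rests on uniform blockwise estimates.

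The shortest route we know of to a result of this type is due to Liang, Rakhlin and Sridharan \cite{LRS}. By a geometric argument with cones and spheres, they show that Audibert's two-step star estimator \cite{Aud} satisfies inequality \eqref{eq:offset} below with $1/18$ in place of $1/3$; Vijaykumar \cite{Vij} obtains $1/9$. The idea of combining such an inequality with a lower bound on the quadratic process comes from \cite{LRS}, and we follow it. However, their theorem for unbounded classes assumes the lower bound, referring to \cite{Men-agg} for it in the heavy-tailed case. It also requires fourth moments of the class and the noise, and it is indexed by $F-f^*+{\rm star}(F-F)$ rather than by the classes in Definition \ref{def:radii}. The midpoint estimator of Kanade, Rebeschini and Va\v{s}kevi\v{c}ius \cite{KRV} does take values in $U$, but it is designed for bounded finite dictionaries and keeps a preselection step that depends on $\delta$. See \cite{HRW} for a recent comparison of these procedures.

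Here, a single minimization gives a function in $U$ that satisfies \eqref{eq:offset} by a one-line identity. The functional being minimized is a multiple of the $Q$-aggregation functional \cite{Rig,DRZ,LR} with parameter $\nu=1/3$, restricted to equal weights on two functions. It is known from \cite{Aud,GL,DRZ} that two functions suffice for finite dictionaries, but we are not aware of an earlier use of this restriction or of the identity. The two probabilistic estimates are proved in full, each in a paragraph, by standard methods. The first applies the contraction and bounded differences scheme of \cite{KM} to a truncated square (compare \cite[Section 14.2]{Wai}), and the second is the argument of \cite{GZ}.

\vskip0.3cm
Finally, some notation. For a function $g$ of $(X,Y)$ we write $P_Ng=\frac1N\sum_{i=1}^N g(X_i,Y_i)$, and $Pg$ is the integral of $g$ with respect to the law of $(X,Y)$. If $g$ depends on the sample, the sample is held fixed in $Pg$.

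\section{The aggregation procedure} \label{sec:procedure}
\begin{Definition} \label{def:procedure}
Let $(f_1,f_2)$ minimize
$$
S(f,g)=P_N\left[(f-Y)^2+(f-Y)(g-Y)+(g-Y)^2\right]
$$
over $F \times F$, and set $\tilde f=(f_1+f_2)/2 \in U$.
\end{Definition}
Since $\int_0^1 (ta+(1-t)b)^2dt=(a^2+ab+b^2)/3$, the quantity $S(f,g)/3$ is the average empirical risk along the segment from $f$ to $g$. The case $f=g$ is allowed.

\begin{Lemma} \label{lemma:offset}
For every sample and every $f \in F$,
\begin{equation} \label{eq:offset}
P_N(\tilde f-Y)^2 \leq P_N(f-Y)^2-\frac13 P_N(\tilde f-f)^2 .
\end{equation}
\end{Lemma}

\proof
For real numbers $a,b,c$ and $m=(a+b)/2$,
$$
(a^2+ac+c^2)+(c^2+cb+b^2)-2(a^2+ab+b^2)=3c^2-3m^2-(m-c)^2,
$$
because both sides equal $2c^2+2mc-4m^2$. Take $a=f_1-Y$, $b=f_2-Y$ and $c=f-Y$, so that $m=\tilde f-Y$, and apply $P_N$. The left-hand side becomes $S(f_1,f)+S(f,f_2)-2S(f_1,f_2)$, which is nonnegative by minimality.
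\endproof

The last term in \eqref{eq:offset} will absorb the sampling error on the following event.

\begin{Definition} \label{def:event}
For $r>0$, let ${\cal A}_r$ be the event that for all $h \in U-f^*$,
\begin{align}
(P-P_N)h^2 & \leq \tfrac18 \max\{r^2,\|h\|_{L_2}^2\}, \label{eq:quad} \\
(P-P_N)\xi h & \leq \tfrac1{12} \max\{r^2,\|h\|_{L_2}^2\}. \label{eq:mult}
\end{align}
\end{Definition}

\begin{Theorem} \label{thm:procedure}
On ${\cal A}_r$ one has ${\cal E}(\tilde f) \leq r^2/3$.
\end{Theorem}

\proof
Let $h=\tilde f-f^*$, so that $(\tilde f-Y)^2-(f^*-Y)^2=h^2+2\xi h$. For $f=f^*$, Lemma \ref{lemma:offset} reads $P_N(\frac43h^2+2\xi h) \leq 0$. Hence
\begin{align*}
{\cal E}(\tilde f)+\tfrac13\|h\|_{L_2}^2 & = P\left(\tfrac43h^2+2\xi h\right) \leq (P-P_N)\left(\tfrac43h^2+2\xi h\right) \\
& \leq \left(\tfrac16+\tfrac16\right)\max\{r^2,\|h\|_{L_2}^2\} \leq \tfrac13r^2+\tfrac13\|h\|_{L_2}^2 .
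\end{align*}
\endproof

\begin{Remark}
If $(f_1,f_2)$ minimizes $S$ only up to an additive error $\eta$, the same proofs give ${\cal E}(\tilde f) \leq (r^2+2\eta)/3$ on ${\cal A}_r$.
\end{Remark}

\section{The event ${\cal A}_r$} \label{sec:event}
In this section \eqref{eq:equiv} is in force and the constants are those of Theorem \ref{thm:main}. Note that $W \subset H \subset H-H$, and that $W_r \subset (r/r')W_{r'}$ for $0<r' \leq r$ because $W$ is star-shaped. Consequently, each of the conditions defining $r_{Q,2}$, $r_M(\cdot,\cdot,f^*)$ and $r_0$ holds on $W_r$ for \emph{every} $r$ above the corresponding infimum.

\subsection{The quadratic component}
We use three textbook inequalities (see \cite[Chapters 6 and 11]{BLM}).
\begin{description}
\item{$\bullet$} \emph{Symmetrization.} For a class ${\cal G}$ of integrable functions,
$$
\E\sup_{g \in {\cal G}}(P-P_N)g \leq 2\,\E\sup_{g \in {\cal G}}\frac1N\sum_{i=1}^N\eps_ig(X_i).
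$$
\item{$\bullet$} \emph{Contraction.} If $\psi$ is $K$-Lipschitz, $\psi(0)=0$ and $V \subset \R^N$, then
$$
\E\sup_{v \in V}\sum_{i=1}^N\eps_i\psi(v_i) \leq K\,\E\sup_{v \in V}\sum_{i=1}^N\eps_iv_i .
$$
\item{$\bullet$} \emph{Bounded differences.} If $Z$ is a function of $N$ independent variables and changing any one of them moves $Z$ by at most $b$, then $\Pr(Z>\E Z+t) \leq \exp(-2t^2/(Nb^2))$ for $t>0$.
\end{description}

\begin{Lemma} \label{lemma:quad}
If $r>r_{Q,2}(c_3)$, then with probability at least $1-\exp(-c_0N)$,
$$
\sup_{w \in W_r}(P-P_N)w^2 \leq r^2/8 .
$$
\end{Lemma}

\proof
Let $\psi(t)=\min\{t^2,T^2r^2\}$ and $Z=\sup_{w \in W_r}(P-P_N)\psi(w)$. For $w \in W_r$ we have $P_Nw^2 \geq P_N\psi(w)$ and, by \eqref{eq:equiv},
$$
Pw^2-P\psi(w) \leq (Tr)^{2-q}P|w|^q \leq T^{2-q}L^qr^2=r^2/24 .
$$
It therefore suffices to show that $Z \leq r^2/12$. As $\psi$ is $2Tr$-Lipschitz, symmetrization and contraction give
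$$
\E Z \leq 4Tr\, \E\sup_{w \in W_r}\frac1N\sum_{i=1}^N\eps_iw(X_i) \leq 4Tc_3r^2=r^2/24 .
$$
Changing one $X_i$ moves $Z$ by at most $T^2r^2/N$, so
$$
\Pr\left(Z>\E Z+r^2/24\right) \leq \exp\left(-N/(288T^4)\right).
$$
\endproof

\subsection{The multiplier component}
\begin{Lemma} \label{lemma:mult}
If $r>\max\{r_M(c_1,\delta/4,f^*),r_0\}$, then with probability at least $1-\delta$,
$$
\sup_{w \in W_r}(P-P_N)\xi w \leq r^2/12 .
$$
\end{Lemma}

\proof
Let $B$ be the event that the inequality fails, and let $P_N'$ be the empirical mean of an independent copy $(X_i',Y_i')_{i=1}^N$ of the sample. Given a sample in $B$, fix $w \in W_r$ with $(P-P_N)\xi w>r^2/12$. Since $r>r_0$, with conditional probability at least $1/2$ we have $(P-P_N')\xi w \leq r^2/24$, and then $(P_N'-P_N)\xi w>r^2/24$. Thus
\begin{align*}
\frac12\Pr(B) & \leq \Pr\Big(\sup_{w \in W_r}(P_N'-P_N)\xi w>\frac{r^2}{24}\Big) \\
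& = \Pr\Big(\sup_{w \in W_r}\frac1N\sum_{i=1}^N\eps_i\big(\xi_i'w(X_i')-\xi_iw(X_i)\big)>\frac{r^2}{24}\Big) \\
& \leq 2\Pr\Big(\sup_{w \in W_r}\Big|\frac1N\sum_{i=1}^N\eps_i\xi_iw(X_i)\Big|>\frac{r^2}{48}\Big) \leq \frac\delta2 ,
\end{align*}
where $\xi_i'=f^*(X_i')-Y_i'$. The equality holds because exchanging $(X_i,Y_i)$ with $(X_i',Y_i')$ preserves the joint law.
\endproof

\section{Proof of Theorem \ref{thm:main}}
Let $r_*=\max\{r_M(c_1,\delta/4,f^*),r_{Q,2}(c_3),r_0\}$, which we may assume is finite, and fix $r>r_*$. The conclusions of Lemmas \ref{lemma:quad} and \ref{lemma:mult} hold together with probability at least $1-\delta-\exp(-c_0N)$. Every $h \in U-f^*$ can be written as $h=\lambda w$ with $w \in W_r$ and $\lambda=\max\{1,\|h\|_{L_2}/r\}$, so on that event
$$
(P-P_N)h^2 \leq \frac{\lambda^2r^2}{8} \qquad \mbox{and} \qquad (P-P_N)\xi h \leq \frac{\lambda r^2}{12} \leq \frac{\lambda^2r^2}{12}.
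$$
These are \eqref{eq:quad} and \eqref{eq:mult}. By Theorem \ref{thm:procedure},
$$
\Pr\left({\cal E}(\tilde f) \leq r^2/3\right) \geq 1-\delta-\exp(-c_0N).
$$
Since $\tilde f$ does not depend on $r$, letting $r$ decrease to $r_*$ completes the proof.
\endproof

The rest of the note relates Theorem \ref{thm:main} to the original formulation \eqref{eq:printed}, and is not needed for its proof.

\begin{Remark} \label{rem:printed}
Lemma 1.7 of \cite{Men-agg} is used there, with a constant $\kappa \leq 1/400$, to claim that with probability at least $1-\delta$, for all $h \in U-f^*$,
$$
|(P-P_N)\xi h| \leq \kappa\max\left\{\|h\|_{L_2}^2,\ 4r_M^2(\kappa/4,\delta/2,f^*)\right\}.
$$
Suppose that this claim is true for the problem at hand, with any $\kappa \leq 1/12$. It then supplies \eqref{eq:mult} for $r>2r_M(\kappa/4,\delta/4,f^*)$, and Lemma \ref{lemma:mult} can be skipped. The proof above gives, with the same probability,
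$$
{\cal E}(\tilde f) \leq \tfrac13\max\left\{4r_M^2(\kappa/4,\delta/4,f^*),\ r_{Q,2}^2(c_3)\right\},
$$
which implies \eqref{eq:printed} with $c_1=\kappa/4$.
\end{Remark}

\subsection{The size of $r_0$}
\begin{Lemma} \label{lemma:r0}
If $1<s \leq 2$ and $\|\xi w\|_{L_s} \leq \sigma\|w\|_{L_2}$ for all $w \in W$, then $r_0 \leq 192\,\sigma N^{1/s-1}$.
\end{Lemma}

\proof
The von Bahr--Esseen inequality \cite{vBE} states that $\E|\sum_iZ_i|^s \leq 2\sum_i\E|Z_i|^s$ for independent centred $Z_i$. Hence $\|(P-P_N)\xi w\|_{L_s} \leq 4\sigma rN^{1/s-1}$ for $w \in W_r$. By Markov's inequality, $(P-P_N)\xi w \leq 8\sigma rN^{1/s-1}$ with probability at least $1/2$. This is at most $r^2/24$ when $r \geq 192\,\sigma N^{1/s-1}$.
\endproof

H\"older's inequality with $1/s=1/2+1/q$ shows that under \eqref{eq:equiv}, every $Y \in L_2$ satisfies $r_0 \leq 192L\|\xi\|_{L_2}N^{1/q-1/2}$.

In the application to finite dictionaries \cite[Corollary 1.12]{Men-agg}, the class is $L$-subgaussian and $\xi \in L_q$. One may then take $s=2$ and $\sigma=L\sqrt{2q/(q-2)}\,\|\xi\|_{L_q}$, so that $r_0^2 \leq c(q,L)\|\xi\|_{L_q}^2/N$. This is absorbed by the rate $\|\xi\|_{L_q}^2N^{-1}\log|F|$ of that corollary, which is therefore unaffected by the correction.

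\subsection{Why a correction is necessary}
\begin{Theorem} \label{thm:example}
Let $F$ consist of the constant functions $-1$ and $1$, so that \eqref{eq:equiv} holds with $L=1$, and let $\delta=1/8$. For any $c_0,c_1,c_2,c_3>0$ and all sufficiently large $N$, no aggregation procedure satisfies \eqref{eq:printed}.
\end{Theorem}

\proof
Let $p=1/(64N)$. Consider two targets $Y^+$ and $Y^-$, independent of $X$, where $Y^\pm$ equals $\pm1/p$ with probability $p$ and $0$ otherwise. For the target $Y^\pm$ we have $f^*=\E Y^\pm=\pm1$, and the excess risk of any $g \in L_2(\mu)$ is $\|g \mp 1\|_{L_2}^2$. In both cases, all the $Y_i$ vanish with probability at least $63/64$.

The class $H-H$ consists of constants, so $r_{Q,1}(c_2)=r_{Q,2}(c_3)=0$ once $N \geq \max\{c_2^{-2},c_3^{-2}\}$. By Chebyshev's inequality, $|\sum_i\eps_i| \leq 8\sqrt N$ with probability at least $63/64$. Hence, with probability at least $31/32=1-\delta/4$, for all $u_0 \in U=\{-1,0,1\}$ and all constants $|w| \leq r$,
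$$
\Big|\frac1N\sum_{i=1}^N\eps_i(u_0-Y_i)w\Big| \leq \frac{8r}{\sqrt N}.
$$
It follows that $r_{\rm opt} \leq 128/(c_1^2N)<1$ for both targets when $N$ is large.

Let $g$ be the output of the procedure on $(X_i,0)_{i=1}^N$. Since $\|g-1\|_{L_2}^2+\|g+1\|_{L_2}^2 \geq 2$, there is a choice of sign for which $\|g \mp 1\|_{L_2}^2 \geq 1$ with probability at least $1/2$. For the corresponding target, independence gives $\Pr({\cal E}(\tilde f) \geq 1) \geq 63/128$. This exceeds $\delta+2\exp(-c_0N)$ for large $N$.
\endproof

By symmetry the two targets have the same $r_{\rm opt}$, so revealing that value to the procedure does not help. The example also survives giving the procedure $2N$ observations, or multiplying $F$ and $Y^\pm$ by $\sqrt p$ to place the targets in the unit ball of $L_2$.

\end{document}
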